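\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvl}{\stackrel{\mathcal{L}}{\longrightarrow}}

\title{A short proof of the limit law of the local time\\ for Brox's diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andreoletti and Diel found the limit law of the normalized local time of a diffusion in a Brownian potential, and that of its supremum. We give a short proof of their three theorems. The ratio ergodic theorem for Brownian local time yields one inequality which compares the local time at any point of a valley with the local time at the bottom, at all times simultaneously. Integrating it in space identifies the whole profile, uniformly on the real line. The time needed to reach the bottom, the inverse local time of the diffusion and the position of its favorite point never have to be estimated.
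\end{abstract}

\section{Introduction}
\subsection{The model}
Let $(W(x),\ x\in\R)$ be a two-sided Brownian motion with $W(0)=0$. Brox's diffusion is the process $X$ which, given $W$, starts from $0$ and has generator
\[
\frac12e^{W(x)}\frac{d}{dx}\Big(e^{-W(x)}\frac{d}{dx}\Big).
\]
We write $L_X(t,x)$ for its jointly continuous occupation density with respect to Lebesgue measure, and $L_X^*(t):=\sup_{x\in\R}L_X(t,x)$.

The model goes back to S.~Schumacher \cite{Schumacher} and T.~Brox \cite{Brox}. At a large time $t$ the diffusion is close to the bottom of a valley of $W$ of depth at least $\log t$, and H.~Tanaka \cite{Tanaka} described its position relative to that point by means of two Bessel processes. The limit law of the local time is due to P.~Andreoletti and R.~Diel \cite{AD}. It is the counterpart of a theorem of N.~Gantert, Y.~Peres and Z.~Shi \cite{GPS} for Sinai's walk.

The proof in \cite{AD} stops $X$ at an inverse local time at the bottom, and cuts the path at its first visit there. The local time and the duration of each piece are estimated separately, and the random time is then replaced by a deterministic one. This gives the profile on a bounded window. The supremum requires in addition the localization of the favorite point, which is quoted from D.~Cheliotis \cite{Cheliotis}. Later, R.~Diel and G.~Voisin \cite{DV} treated stable potentials, again reaching the supremum through the favorite point, and R.~Diel \cite{Diel} obtained almost sure bounds from a quantitative version of the same decomposition of the path.

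Here all these estimates are replaced by Proposition \ref{compare} and a gambler's ruin computation. We also prove the facts we need about the valley, so that only classical properties of Brownian motion are quoted.

\subsection{Preliminary definitions and results}
Let $\mathcal P$ be the law of $W$ and $\mathcal E$ the corresponding expectation. The diffusion is built in Section \ref{rep} from an independent Brownian motion $B$ of law $P$. We set $\Pp:=\mathcal P\otimes P$ and write $\cvl$ for convergence in law under $\Pp$. Throughout, $(R(x),\ x\ge0)$ and $(R(-x),\ x\ge0)$ are independent three-dimensional Bessel processes starting from $0$.

\begin{theorem}\label{thsup}
As $t\to\infty$,
\[
\frac{L_X^*(t)}{t}\cvl\frac1{\int_\R e^{-R(y)}\ud y}.
\]
\end{theorem}

The next statements involve the valleys of \cite{Brox,NP}. For $h>0$, a point $x$ is an \emph{$h$-minimum} of $W$ if it minimizes $W$ over a compact interval at both ends of which $W\ge W(x)+h$. An \emph{$h$-maximum} is an $h$-minimum of $-W$. Almost surely these points form a locally finite set, unbounded in both directions and not containing $0$, in which minima and maxima alternate. The \emph{standard $h$-valley} $(p_h,m_h,q_h)$ consists of the consecutive $h$-maxima $p_h<0<q_h$ and the $h$-minimum $m_h$ between them. For any function $f$ we put $f_x:=f(x+\cdot)-f(x)$.

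\begin{theorem}\label{thproc}
As $t\to\infty$, for the topology of uniform convergence on compact sets,
\[
\Big(\frac{L_X(t,m_{\log t}+x)}{t},\ x\in\R\Big)\cvl\Big(\frac{e^{-R(x)}}{\int_\R e^{-R(y)}\ud y},\ x\in\R\Big).
\]
\end{theorem}

Both limits come from an approximation of the local time by a function of the potential. Define
\[
G_\alpha(x):=e^{W(m_\alpha)-W(x)}\un_{[p_\alpha,q_\alpha]}(x),\qquad Z_\alpha:=\int_\R G_\alpha(x)\ud x .
\]

\begin{theorem}\label{thapprox}
Let $K>0$ and $r\in(0,1)$. Let $a_{\alpha r}<0<b_{\alpha r}$ be the points nearest to $0$, one on each side, at which $W_{m_\alpha}$ equals $\alpha r$. As $\alpha\to\infty$, in $\Pp$-probability,
\begin{gather}
\sup_{|x|\le K}\left|\frac{L_X(e^\alpha,m_\alpha+x)}{e^\alpha}\,
\frac{\int_{a_{\alpha r}}^{b_{\alpha r}}e^{-W_{m_\alpha}(y)}\ud y}{e^{-W_{m_\alpha}(x)}}-1\right|\longrightarrow0,\label{local}\\
\sup_{x\in\R}\left|Z_\alpha\frac{L_X(e^\alpha,x)}{e^\alpha}-G_\alpha(x)\right|\longrightarrow0.\label{global}
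\end{gather}
\end{theorem}

Theorem \ref{thsup}, Theorem \ref{thproc} and \eqref{local} are Theorems 1.1--1.3 of \cite{AD}. Our argument gives \eqref{global} at no extra cost, and this is why the supremum needs no separate treatment.

\subsection{Representation of the diffusion}\label{rep}
As in \cite{Brox}, we take $X:=S^{-1}\circ B\circ T^{-1}$, where
\[
S(x):=\int_0^xe^{W(y)}\ud y,\qquad T(u):=\int_0^ue^{-2W(S^{-1}(B(v)))}\ud v .
\]
This makes sense as soon as $\{W\ge0\}$ has infinite measure in both half-lines, an almost sure property which is preserved by scaling. If $L_B$ is the local time of $B$, a change of variables in the occupation formula gives
\begin{equation}\label{LX}
L_X(s,x)=e^{-W(x)}L_B\big(T^{-1}(s),S(x)\big),\qquad s\ge0,\ x\in\R .
\end{equation}
We shall bound the spatial variation of $L_B$ at all times at once, so the value of $T^{-1}(s)$ will not matter.

Section \ref{S2} deals with a fixed valley. The comparison inequality is proved in Section \ref{S21}, and in Section \ref{S22} we deduce that the diffusion stays in the valley. Theorem \ref{thapprox} follows in Section \ref{S31}. The Bessel processes enter only in Section \ref{S32}, where Theorems \ref{thsup} and \ref{thproc} are proved.

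\section{Asymptotics for the local time in a fixed valley}\label{S2}
Let $w$ be a potential with standard $1$-valley $(\bar p,\bar m,\bar q)$. The depth and the inner directed ascent of this valley are
\begin{align*}
D&:=\min\{w(\bar p),w(\bar q)\}-w(\bar m),\\
A&:=\max\{w(y)-w(x):\ x\in[\bar p,\bar q],\ y\text{ between }x\text{ and }\bar m\}.
\end{align*}
The following facts are standard \cite{Brox}; we include a proof for completeness.

\begin{lemma}\label{valley}
For $\mathcal P$-almost every $w$ we have $A<1<D$ and
\begin{equation}\label{strict}
w(\bar m)<w<w(\bar p)\ \text{ on }(\bar p,\bar m),\qquad w(\bar m)<w<w(\bar q)\ \text{ on }(\bar m,\bar q).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we consider only $[\bar m,\bar q]$. Let $\zeta$ be the first point after $\bar m$ at which $w=w(\bar m)+1$. On $[\bar m,\zeta)$ we have $w(\bar m)\le w<w(\zeta)$, so this interval contains no $1$-maximum and $\zeta\le\bar q$. If $w(y)-w(x)\ge1$ with $\bar m\le y<x\le\bar q$, then $x>\zeta$, and a maximizer of $w$ over $[\bar m,x]$ is a $1$-maximum in $(\bar m,\bar q)$, which is impossible. Hence $A<1$. It follows that $w(\bar m)\le w\le w(\bar q)$ on $[\bar m,\bar q]$: a lower value would force a fall of more than $1$ after $\zeta$, and a higher value would force one before the $1$-maximum $\bar q$. In particular $D\ge1$.

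The inequalities are strict because, almost surely, the values of $w$ at two distinct local extrema never differ by $0$ or $1$. Indeed, the difference between extreme values over two disjoint compact rational intervals has no atom, being the sum of the increment across the gap and an independent variable.
\end{proof}

Until the end of Section \ref{S31} we fix such a $w$, and let $X$ evolve in the potential
\begin{equation}\label{scaling}
W(x):=\alpha\,w(x/\alpha^2),\qquad\text{with }t:=e^\alpha\to\infty .
\end{equation}
Its standard $\alpha$-valley is $(p,m,q):=\alpha^2(\bar p,\bar m,\bar q)$. We drop the index from $G_\alpha$ and $Z_\alpha$. By continuity of $w$ (Laplace's method), for fixed $c<d$,
\begin{equation}\label{laplace}
\int_{\alpha^2c}^{\alpha^2d}e^{W(y)}\ud y=t^{\max_{[c,d]}w+o(1)},\qquad Z=t^{o(1)},\qquad q-p=t^{o(1)}.
\end{equation}
Finally we set $\eps:=(1-A)/3>0$.

\subsection{Comparison with the local time at the bottom}\label{S21}

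\begin{proposition}\label{compare}
Let $\delta>0$. With $P$-probability tending to $1$, for all $s\ge0$ and all $x\in[p,q]$,
\begin{equation}\label{key}
\big|L_X(s,x)-G(x)L_X(s,m)\big|\le\delta\,G(x)L_X(s,m)+t^{1-\eps}.
\end{equation}
\end{proposition}

This is the translation, through \eqref{LX}, of a lemma in which no potential appears.

\begin{lemma}\label{brown}
Let $\delta>0$. For every $z\in\R$ and $h>0$ there is a finite random variable $\xi_{z,h}\ge0$, whose law depends only on $\delta$, such that almost surely
\[
|L_B(u,y)-L_B(u,z)|\le\delta L_B(u,z)+h\,\xi_{z,h}\qquad\text{for all }u\ge0,\ |y-z|\le h .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{compare}]
For $x\in[p,q]$ let $k:=\lceil w(x/\alpha^2)/\eps\rceil$, so that $t^{(k-1)\eps}<e^{W(x)}\le t^{k\eps}$. As $x$ varies, $k$ ranges over a finite set $N$ which does not depend on $\alpha$. By the definition of $A$,
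\[
|S(x)-S(m)|\le(q-p)\,t^Ae^{W(x)}\le h_k:=(q-p)\,t^{A+k\eps}.
\]
Apply Lemma \ref{brown} with $z=S(m)$, $h=h_k$, $y=S(x)$ and $u=T^{-1}(s)$, and multiply by $e^{-W(x)}$. By \eqref{LX}, this gives \eqref{key} with last term
\[
e^{-W(x)}h_k\,\xi_{S(m),h_k}\le(q-p)\,t^{1-2\eps}\max_{j\in N}\xi_{S(m),h_j}.
\]
The maximum involves a fixed number of variables, each with a fixed law. It is therefore at most $t^\eps/(q-p)$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{brown}]
We use the ratio ergodic theorem in its locally uniform form: almost surely,
\begin{equation}\label{ratio}
\sup_{|y|\le2}\Big|\frac{L_B(u,y)}{L_B(u,0)}-1\Big|\longrightarrow0\qquad\text{as }u\to\infty .
\end{equation}
This is classical (see \cite{CF} for much finer results), and a proof is recalled below. It implies that
\[
\xi(B):=\sup_{u\ge0}\ \sup_{y,y'\in[-2,2]}\big(|L_B(u,y)-L_B(u,y')|-\delta L_B(u,y')\big)
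\]
is finite, since the inner supremum is continuous in $u$ and negative for large $u$. Let $H$ be the entrance time of $B$ into $[z-h,z+h]$. Then $\tilde B:=(B(H+h^2\,\cdot)-B(H))/h$ is a Brownian motion. For $|y-z|\le h$ we have $L_B(H,y)=0$, $|y-B(H)|\le2h$ and
\[
L_B(H+h^2u,y)=h\,L_{\tilde B}\big(u,(y-B(H))/h\big),\qquad u\ge0 .
\]
So we may take $\xi_{z,h}:=\xi(\tilde B)$.

To prove \eqref{ratio}, let $\sigma_n:=\inf\{u:L_B(u,0)>n\}$. By the strong Markov property, $L_B(\sigma_n,\cdot)$ is a sum of $n$ independent copies of $L_B(\sigma_1,\cdot)$. By the second Ray--Knight theorem \cite[Chapter XI]{RY}, the latter is, on each side of $0$, a squared Bessel process of dimension $0$ starting from $1$, hence a square integrable martingale. So its mean is $1$ and, by Doob's inequality, its maximum over $[-2,2]$ is integrable. The strong law of large numbers for integrable variables in a separable Banach space \cite[Chapter 7]{LT} gives $L_B(\sigma_n,\cdot)/n\to1$ in $C([-2,2])$ almost surely. Since $L_B$ is nondecreasing in time, \eqref{ratio} follows.
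\end{proof}

\subsection{Asymptotic behavior of the exit time}\label{S22}
Let $\tau$ be the exit time of $X$ from $(p,q)$. Integrating \eqref{key} over $x\in[p,q]$ gives, on the same event,
\begin{equation}\label{clock}
\big|s-ZL_X(s,m)\big|\le\delta\,ZL_X(s,m)+(q-p)\,t^{1-\eps}\qquad\text{for all }s\le\tau .
\end{equation}

\begin{proposition}\label{exit}
We have $P(\tau>t)\to1$.
\end{proposition}

\begin{proof}
By symmetry, assume $\bar m>0$. The time $T^{-1}(\tau)$ is the exit time of $B$ from $(S(p),S(q))$. By \eqref{strict} and \eqref{laplace}, the probability that $B$ hits $S(p)$ before $S(m)$ is
\[
\frac{S(m)}{S(m)-S(p)}=t^{\max_{[0,\bar m]}w-w(\bar p)+o(1)}\longrightarrow0,
\]
and the distance from $S(m)$ to $\{S(p),S(q)\}$ is $\rho=e^{W(m)}t^{D+o(1)}$. After reaching $S(m)$, and before moving a distance $\rho$ away, $B$ accumulates there a local time $\rho\chi$, where by scaling $\chi>0$ has a fixed law. Since $D>1$, with probability tending to $1$,
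\[
ZL_X(\tau,m)\ge Ze^{-W(m)}\rho\chi=t^{D+o(1)}\chi\ge4t .
\]
Now \eqref{clock} with $s=\tau$ and $\delta=1/2$ gives $\tau\ge2t-o(t)$.
\end{proof}

\section{Proof of the main results}
\subsection{Proof of Theorem \ref{thapprox}}\label{S31}
If $w$ has law $\mathcal P$, so does the potential \eqref{scaling}. By dominated convergence it suffices to prove \eqref{local} and \eqref{global} in $P$-probability, in the setting of Section \ref{S2}.

Let $0<\delta\le1/3$ and $\lambda:=ZL_X(t,m)/t$. With probability tending to $1$, \eqref{key} holds and $\tau>t$. On this event, for large $t$, \eqref{clock} gives $|1-\lambda|\le\delta\lambda+\delta$. Hence $\lambda\le2$ and $|1-\lambda|\le3\delta$. Taking $s=t$ in \eqref{key} and multiplying by $Z/t$, we obtain
\begin{equation}\label{final}
\Big|Z\frac{L_X(t,x)}{t}-G(x)\Big|\le5\delta\,G(x)+Zt^{-\eps}.
\end{equation}
This holds for all $x\in\R$, because the left side vanishes outside $[p,q]$. As $G\le1$, $Z=t^{o(1)}$ and $\delta$ is arbitrary, \eqref{global} follows.

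By continuity of $w$ at $\bar m$, we have $\min_{|x|\le K}G(m+x)=t^{o(1)}$. Dividing \eqref{final} by $G$ therefore gives \eqref{local} with $Z$ in place of the integral. Finally, since $r<D$, the interval $[m+a_{\alpha r},m+b_{\alpha r}]$ is $\alpha^2U$ for a fixed neighborhood $U\subset[\bar p,\bar q]$ of $\bar m$. By \eqref{strict}, $w-w(\bar m)$ is bounded below on $[\bar p,\bar q]\setminus U$ by some $\gamma>0$. So the integral differs from $Z$ by at most $(q-p)t^{-\gamma}=o(Z)$. \hfill$\square$

\subsection{Proof of Theorems \ref{thsup} and \ref{thproc}}\label{S32}
The potential is now random again. Since $\max G_\alpha=1$, and $m_\alpha-p_\alpha$ and $q_\alpha-m_\alpha$ tend to infinity in probability, \eqref{global} shows that in probability
\[
Z_\alpha\frac{L_X^*(e^\alpha)}{e^\alpha}\to1,\qquad
\sup_{|x|\le K}\Big|Z_\alpha\frac{L_X(e^\alpha,m_\alpha+x)}{e^\alpha}-e^{-W_{m_\alpha}(x)}\Big|\to0 .
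\]
By Slutsky's lemma and the continuous mapping theorem, both theorems follow from the next statement, which concerns $W$ alone.

\begin{lemma}\label{env}
For every $K>0$, $(W_{m_\alpha},Z_\alpha)\cvl(R,\int_\R e^{-R})$ in $C([-K,K])\times\R$.
\end{lemma}

This is essentially due to H.~Tanaka \cite{Tanaka}. We prove it without computing the law of the valley. The idea, familiar from the study of discretization errors \cite{AGP,Ivanovs}, is that a Brownian path magnified at its minimum over a fixed interval converges to $R$ and becomes independent of the original path.

Write $\E$ for expectation with respect to $R$. This process is invariant under Brownian scaling, is positive off $0$ and tends to infinity at $\pm\infty$. Its integral is finite, since the Green function gives $\E\int_\R e^{-R}=2\int_0^\infty2ye^{-y}\ud y=4$.

We quote two classical results. Let $w$ have law $\mathcal P$, and let $\theta$ be its minimizer over a fixed interval $I=[c,d]$. By I.~V.~Denisov \cite{Denisov}, $\theta$ has the arcsine density $1/(\pi\sqrt{(u-c)(d-u)})$ and, given $\theta$, the two sides of $w_\theta$ are independent Brownian meanders of lengths $\theta-c$ and $d-\theta$. By J.-P.~Imhof \cite{Imhof}, the law of the meander of length $l$ has density $\sqrt{\pi l/2}\,/R(l)$ with respect to that of $R$ on $[0,l]$. Together they say that the path $V:=(w-w(\theta))|_I$ satisfies, for every bounded measurable $\Phi$,
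\begin{equation}\label{DI}
\mathcal E[\Phi(V)]=\int_c^d\E\Big[\frac{\Phi\big(R(\cdot-u)|_I\big)}{2R(c-u)R(d-u)}\Big]\ud u .
\end{equation}

\begin{proof}[Proof of Lemma \ref{env}]
Let $F$ be a Lipschitz function on $C([-K,K])\times\R$ with $|F|\le1$ and $\E F(R,\int_\R e^{-R})=0$. For an interval $J$ with $0$ in its interior and a continuous function $f$ on $J$, put
\[
F_\alpha(f,J):=F\Big(\alpha f(\cdot/\alpha^2),\ \alpha^2\int_Je^{-\alpha f}\Big)
\]
if $[-K,K]\subset\alpha^2J$, and $F_\alpha(f,J):=0$ otherwise. By scaling, $\E F_\alpha(R,\R)=0$ for every $\alpha$, and what we must prove is
\[
\mathcal E F_\alpha(w_{\bar m},\bar J)\to0,\qquad\text{where }\bar J:=[\bar p-\bar m,\bar q-\bar m].
\]
If $(f,J)$ is $(R,\R)$ or $(w_{\bar m},\bar J)$, then almost surely, for every interval $J'\subset J$ with $0$ in its interior,
\begin{equation}\label{germ}
F_\alpha(f,J)-F_\alpha(f,J')\to0 .
\end{equation}
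Indeed $\gamma:=\inf_{J\setminus J'}f>0$, so $\alpha^2\int_{J\setminus J'}e^{-\alpha f}\le\alpha^2e^{-(\alpha-1)\gamma}\int_Je^{-f}\to0$.

\emph{We first show that}, for every fixed $J$ and every integrable functional $g$ of $R$,
\begin{equation}\label{mix}
\E[gF_\alpha(R,J)]\to0 .
\end{equation}
Let $\eta>0$ and $\mathcal G_\eta:=\sigma(R(x),\ |x|\le\eta)$. By \eqref{germ} and $\E F_\alpha(R,\R)=0$,
\[
\big|\E[gF_\alpha(R,J)]\big|=\big|\E[(g-\E g)F_\alpha(R,[-\eta,\eta])]\big|+o(1)\le\E\big|\E[g\,|\,\mathcal G_\eta]-\E g\big|+o(1).
\]
The last expectation tends to $0$ with $\eta$, by backward martingale convergence and Blumenthal's zero-one law. This proves \eqref{mix}.

\emph{We now pass to the valley.} Enumerate the compact intervals with rational endpoints. Let $\Omega_I$ be the event that $I$ is the first one which lies in $[\bar p,\bar q]$ and has $\bar m$ in its interior. These events form a countable partition, and $\bar m=\theta$ on $\Omega_I$ by \eqref{strict}. By \eqref{germ} and dominated convergence, it suffices to show that $\mathcal E[\un_{\Omega_I}F_\alpha(w_\theta,I-\theta)]\to0$ for each $I=[c,d]$.

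Write $\mathcal P(\Omega_I\,|\,V)=\varphi(V)$ with $0\le\varphi\le1$. Since $F_\alpha(w_\theta,I-\theta)$ is a function of $V$, \eqref{DI} gives
\[
\mathcal E[\un_{\Omega_I}F_\alpha(w_\theta,I-\theta)]=\int_c^d\E[g^{(u)}F_\alpha(R,I-u)]\ud u,\qquad
g^{(u)}:=\frac{\varphi\big(R(\cdot-u)|_I\big)}{2R(c-u)R(d-u)} .
\]
Here $g^{(u)}\ge0$ and $\int_c^d\E g^{(u)}\ud u=\mathcal P(\Omega_I)\le1$. The integral therefore tends to $0$, by \eqref{mix} and dominated convergence.
\end{proof}

\end{document}
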